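\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathfrak E}
\DeclareMathOperator{\diver}{div}

\title{A short proof of the blow-up bound under profile\\
approximation for superconformal wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaabi recently showed that a solution of the superconformal,
Sobolev-subcritical focusing wave equation blows up at most at the ODE
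rate at a non-characteristic point, provided it stays close to
multiples of the explicit stationary profiles. We give an elementary
proof of this theorem in its full range of parameters. One differential
identity for the profiles, together with the sign of the Hamza--Zaag
energy, bounds the amplitude of any approximating profile by an
explicit constant. Used at two vertices, this bound controls the
amplitude and excludes concentration. The proof needs neither
asymptotic expansions of integrals nor a Sobolev inequality for the
degenerate energy norm.
\end{abstract}

\noindent\textbf{Keywords.}
Semilinear wave equation; superconformal exponent; blow-up rate;
similarity variables; positive supersolution.

\section{Introduction}

Let $u$ solve
\begin{equation}\label{eq:nlw}
u_{tt}-\Delta u=|u|^{p-1}u,\qquad N\geq3,\qquad
1+\frac4{N-1}<p<1+\frac4{N-2},
\end{equation}
with data in $H^1_{\mathrm{loc}}(\R^N)\times L^2_{\mathrm{loc}}(\R^N)$,
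and let $\{0\leq t<T(x)\}$ be its maximal influence domain
\cite{Alinhac95}. We study $u$ near a non-characteristic blow-up point
$x_0$. This means that $T_0=T(x_0)$ is finite and that the domain
contains a cone
\begin{equation}\label{eq:nc}
\{(x,t):t_0\leq t<T_0-\delta_0|x-x_0|\},
\qquad 0<\delta_0<1,\quad 0\leq t_0<T_0.
\end{equation}

We use the exponents
\[
k=\frac2{p-1},\qquad a=\frac{N-1}2,\qquad
\mu=a-k,\qquad \beta=2k-a.
\]
By \eqref{eq:nlw}, both $\mu$ and $\beta$ are positive. The similarity
variables with vertex $(x_0,T_0)$ are
\begin{equation}\label{eq:similarity}
\tau=T_0-t,\qquad y=\frac{x-x_0}{\tau},\qquad s=-\log\tau,\qquad
w(y,s)=\tau^ku(x,t).
\end{equation}
Let $B_R$ be the open ball of radius $R$ about the origin, $B=B_1$, and
$s_0=-\log(T_0-t_0)$. For $s\geq s_0$ and $R<\delta_0^{-1}$, the pair
$(w(s),w_s(s))$ lies in $H^1(B_R)\times L^2(B_R)$. An upper bound at
the rate of the equation $U''=U^p$ amounts to a bound on
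\[
M(s)=\bigl(\|w(s)\|_{H^1(B)}^2+\|w_s(s)\|_{L^2(B)}^2\bigr)^{1/2}.
\]
Kaabi \cite{K26} obtained such a bound for solutions that are well
approximated by explicit profiles. Our purpose is to prove his theorem
more simply.

\subsection{Main results}

We keep the notation of \cite{K26}. The profiles are the Lorentz
transforms of the ODE solution, which in the variables
\eqref{eq:similarity} read
\begin{equation}\label{eq:Wd}
W_d(y)=\kappa_0\frac{(1-|d|^2)^{k/2}}{(1+d\cdot y)^k},
\qquad \kappa_0^{p-1}=k(k+1),\qquad |d|<1.
\end{equation}
Throughout, $\eta=1-|d|$. For $R\geq1$ with $R|d|<1$, an amplitude
$\lambda>0$ and a sign $\sigma=\pm1$, let
\begin{align*}
\|(f,g)\|_{\X_R}^2
&=\int_{B_R}\bigl[g^2+f^2+R^2|\nabla f|^2-(y\cdot\nabla f)^2\bigr]dy,\\
\E^R_{\lambda,d,\sigma}(f,g)
&=\frac{\|(f,g)-\sigma\lambda(W_d,0)\|_{\X_R}}{\lambda\eta^{\mu/2}}.
\end{align*}
A lower bound $m>0$ for the amplitude determines the thresholds
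\begin{equation}\label{eq:qm}
q_\infty=\frac{2(N-2k)}{N+1}=1-\frac{\beta}{a+1},\qquad
q_m=\max\{0,\,1-m^{p-1}(1-q_\infty)\}.
\end{equation}
Given
\begin{equation}\label{eq:choices}
q_m<c<1,\qquad 0<\eta_c<\min\{1,(\delta_0^{-1}-1)/c\},
\end{equation}
we set $R(\eta)=1+c\min\{\eta,\eta_c\}$ and
\[
\E_m(s)=\inf\bigl\{\E^{R(\eta)}_{\lambda,d,\sigma}(w(s),w_s(s)):
|d|<1,\ \lambda\geq m,\ \sigma=\pm1\bigr\}.
\]
The next two statements are Theorems~1.1 and~1.2 of \cite{K26}, with
the starting time $s_0$ made explicit.

\begin{theorem}[Blow-up bound]\label{thm:bound}
Suppose that \eqref{eq:nc} and \eqref{eq:choices} hold. There are
positive constants $\varepsilon,\eta_*,C$, determined by
$N,p,m,c,\delta_0,\eta_c$, such that for $s\geq s_0$, $|d|<1$,
$\lambda\geq m$ and $\sigma=\pm1$,
\begin{equation}\label{eq:main}
\E^{R(\eta)}_{\lambda,d,\sigma}(w(s),w_s(s))<\varepsilon
\quad\Longrightarrow\quad
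\eta\geq\eta_*,\quad\lambda\leq C,\quad M(s)\leq C.
\end{equation}
In particular $M(s)\leq C$ whenever $s\geq s_0$ and
$\E_m(s)<\varepsilon$. If $\limsup_{s\to\infty}\E_m(s)<\varepsilon$,
then for all $t<T_0$ close enough to $T_0$,
\begin{equation}\label{eq:physical}
\begin{split}
&\tau^{k-N/2}\|u(t)\|_{L^2(B(x_0,\tau))}\\
&\quad+\tau^{k+1-N/2}\bigl(\|\nabla u(t)\|_{L^2(B(x_0,\tau))}
+\|u_t(t)\|_{L^2(B(x_0,\tau))}\bigr)\leq C.
\end{split}
\end{equation}
\end{theorem}

\begin{theorem}[Exclusion of concentrating profiles]\label{thm:exclusion}
Suppose that \eqref{eq:nc} holds, $m>0$ and $q_m<c<1$. There are
positive constants $\varepsilon_*,\eta_*$, determined by
$N,p,m,c,\delta_0$, with $1+c\eta_*<\delta_0^{-1}$ and
\[
\E^{1+c\eta}_{\lambda,d,\sigma}(w(s),w_s(s))\geq\varepsilon_*
\qquad(s\geq s_0,\ \ 0<\eta<\eta_*,\ \ \lambda\geq m,\ \ \sigma=\pm1).
\]
\end{theorem}

\subsection{Comparison with the previous proof}

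The proof in \cite{K26} is the only earlier one that we know. Three of
its ideas are kept here: testing the sign of the Hamza--Zaag energy at
a displaced vertex, using the collar $B_{1+c\eta}\setminus B$ to carry
the error to that vertex, and bounding the potential term from below by
convexity. In particular, the change of variables \eqref{eq:T} and
Lemma~\ref{lem:transport} come from \cite[Lemmas~2.1, 5.1 and~5.2]{K26}.
We prove both again.

What we replace is the analytic core, Sections~3 and~4 of \cite{K26}.
There the energy of a time-shifted profile is written in terms of three
singular integrals. These are expanded as $|d|\to1$, with uniform
remainders, and $q_m$ is read off from a quotient of beta functions.
The perturbation is controlled by a Sobolev inequality on
$\mathbb S^{N+1}$, together with upper estimates for the profile in the
energy norm and in a dual Lebesgue norm. A separate argument on a
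compact set of profiles then bounds $\lambda$.

Here these steps give way to the identity \eqref{eq:identity}, used
with two exponents. The first exponent shows that $W_d$ is a
supersolution of the elliptic operator in the energy, so that the
Cauchy--Schwarz inequality controls the perturbation. The second gives
the constant $1-q_\infty$, in an inequality valid for every $|d|<1$.
Both proofs quote the same result on the evolution,
Proposition~\ref{prop:HZ}. We do not treat the theorems of \cite{K26}
on sums of profiles.

\subsection{Historical background}

Blow-up criteria based on negative energy go back to Levine
\cite{Levine74}, and Antonini and Merle \cite{AM01} found their
counterpart in similarity variables. Building on it, Merle and Zaag
\cite{MZ03,MZ05c,MZ05g} established the ODE rate at non-characteristic
points for $p\leq1+4/(N-1)$. Above that exponent, weaker bounds for
general solutions are due to Killip, Stovall and Vi\c{s}an \cite{KSV14}
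and to Hamza and Zaag \cite{HZ13,HZ25}. To our knowledge the
unconditional ODE rate is still open in the range \eqref{eq:nlw}; see
the survey \cite{Z26}.

The family \eqref{eq:Wd} describes non-characteristic blow-up in one
dimension \cite{MZ07}. Its time-shifted versions, and the observation
that their first components are multiples of other members of the
family, belong to the work of Merle and Zaag on solitons; see
\cite{MZ12b,MZ16}. Testing a positive supersolution against a function,
as we do in Section~\ref{sec:profiles}, is a classical device in the
theory of Hardy inequalities.

\subsection{The argument}

We show that if data of nonnegative energy are within relative distance
$\theta$ of $\lambda(W_d,0)$, then
\[
\lambda^{p-1}(1-q_\infty-2\theta)\leq(1+\theta)^2,
\]
whatever the value of $d$. At the vertex $(x_0,T_0)$ this bounds
$\lambda$. When $\eta$ is small, we slide the vertex down the cone
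\eqref{eq:nc} until its light cone reaches $|y|=1+q\eta$, where
$q_m<q<c$. Seen from the new vertex, the data are close to another
stationary profile, and $\lambda^{p-1}$ has been multiplied by nearly
$1/(1-q)$. Since $q>q_m$, this violates the same inequality.

Section~\ref{sec:energy} recalls the energy and changes the vertex.
Sections~\ref{sec:profiles} and~\ref{sec:amplitude} prove the
inequality, and Section~\ref{sec:proofs} deduces the theorems.

\section{The energy and the change of vertex}\label{sec:energy}

Let $A=I-y\otimes y$, so that
$\nabla f\cdot A\nabla f=|\nabla f|^2-(y\cdot\nabla f)^2\geq0$ on $B$.
The Hamza--Zaag energy of $(f,g)\in H^1(B)\times L^2(B)$ is
\[
H[f,g]=\int_B\Bigl[\frac{g^2}2+\frac{\nabla f\cdot A\nabla f}2
+\frac{k(k+1)+\mu N}2f^2-\mu fg-\frac{|f|^{p+1}}{p+1}\Bigr]dy.
\]

\begin{proposition}[Hamza and Zaag {\cite[Proposition~1.2]{HZ13}}]
\label{prop:HZ}
Let $\widehat x\in\R^N$ and $0<\widehat T\leq T(\widehat x)$. Define
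$\widehat w(Y,\widehat s)$ by \eqref{eq:similarity} with the vertex
$(\widehat x,\widehat T)$ in place of $(x_0,T_0)$. Then
$H[\widehat w,\widehat w_{\widehat s}]\geq0$ at every time
$\widehat s\geq-\log\widehat T$.
\end{proposition}

Since $k(k+1)+\mu N-\mu^2=a(a+1)$, we have
\begin{equation}\label{eq:H}
2H[f,g]=\|(f,g)\|_*^2-\frac2{p+1}\int_B|f|^{p+1}dy,
\end{equation}
where $\|\cdot\|_*$ is the norm given by
\[
\|(f,g)\|_*^2
=\int_B\bigl[(g-\mu f)^2+\nabla f\cdot A\nabla f+a(a+1)f^2\bigr]dy.
\]
Comparing integrands shows that
\begin{equation}\label{eq:norms}
\|(f,g)\|_*\leq C_{N,p}\|(f,g)\|_{\X_R}\qquad(R\geq1).
\end{equation}

Now fix a time $t=T_0-\tau$. For $\gamma\in\R^N$ and $b>0$, consider
the vertex
\begin{equation}\label{eq:vertex}
\widehat x=x_0+\tau\gamma,\qquad\widehat T=t+b\tau.
\end{equation}
At time $t$ the two similarity variables are related by $y=\gamma+bY$.
We have $\tau^{k+1}u_t=w_s+kw+y\cdot\nabla w$, and likewise at the new
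vertex. Hence $(\widehat w,\widehat w_{\widehat s})=\T(w,w_s)$, where
$\T$ is the linear map
\begin{equation}\label{eq:T}
\T(f,g)(Y)=b^k\bigl(f(y),\
bg(y)+b(y-Y)\cdot\nabla f(y)-k(1-b)f(y)\bigr).
\end{equation}

\begin{lemma}[A profile seen from another vertex]\label{lem:vertex}
Let $\nu=1-(1+d\cdot\gamma)/b$, and assume $\nu<\eta$. Then
$\T(W_d,0)=\Lambda(W_{d'},Z)$ on $B$, where $\Lambda>0$ and
\[
d'=\frac d{1-\nu},\qquad
\Lambda^{p-1}=\frac{1-|d|^2}{(1-\nu)^2-|d|^2},\qquad
Z^2\leq\frac{\nu^2}{(1-\nu)^2-|d|^2}\,W_{d'}^{p+1}.
\]
\end{lemma}

\begin{proof}
The identity $1+d\cdot y=b(1-\nu)(1+d'\cdot Y)$ gives the first
component. Inserting $\nabla W_d=-kW_d\,d/(1+d\cdot y)$ in the second
gives
\[
Z=\frac{k\nu\,W_{d'}}{(1-\nu)(1+d'\cdot Y)}.
\]
Square this and use
$W_{d'}^{p-1}=k(k+1)(1-|d'|^2)(1+d'\cdot Y)^{-2}$.
\end{proof}

\section{Energy of the stationary profiles}\label{sec:profiles}

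For $|d|<1$, put
\[
n_d=\|(W_d,0)\|_*,\qquad P_d=\frac2{p+1}\int_BW_d^{p+1}dy.
\]

\begin{lemma}[Three profile inequalities]\label{lem:profiles}
For all $|d|<1$ and $(f,g)\in H^1(B)\times L^2(B)$,
\begin{gather}
\int_BW_d^p|f|\,dy\leq n_d\|(f,g)\|_*,\label{eq:pairing}\\
P_d\geq(1-q_\infty)\,n_d^2,\label{eq:ratio}\\
n_d^2\geq\int_BW_d^{p+1}dy\geq C_{N,p}^{-1}\,\eta^\mu.\label{eq:size}
\end{gather}
\end{lemma}

\begin{proof}
Write $W=W_d$ and $\phi=1+d\cdot y$. Then
$W^{p-1}=k(k+1)(1-|d|^2)\phi^{-2}$, and
\begin{equation}\label{eq:phi}
\nabla\phi\cdot A\nabla\phi=2\phi-\phi^2-(1-|d|^2),\qquad
\diver(A\nabla\phi)=-(N+1)(\phi-1).
\end{equation}
By the chain rule, for every real $j$,
\begin{equation}\label{eq:identity}
-\diver(A\nabla\phi^{-j})
=j\phi^{-j}\Bigl[\frac{(j+1)(1-|d|^2)}{\phi^2}
+\frac{2(a-j)}{\phi}-(N-j)\Bigr].
\end{equation}
The powers of $\phi$ are smooth on $\overline B$, and $Ay=0$ on
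$\partial B$. The integrations by parts below therefore have no
boundary terms.

\emph{The exponent $j=k$.} Since $a(a+1)-k(N-k)=\mu(\mu+1)$ and
$\mu>0$,
\[
-\diver(A\nabla W)+a(a+1)W
=W^p+\frac{2k\mu}{\phi}W+\mu(\mu+1)W\geq W^p.
\]
Multiplying by $|f|\in H^1(B)$ and integrating, we get
\[
\int_BW^p|f|\,dy
\leq\int_B\bigl[\nabla W\cdot A\nabla|f|+a(a+1)W|f|\bigr]dy.
\]
As $\nabla|f|=\pm\nabla f$ almost everywhere, the Cauchy--Schwarz
inequality gives \eqref{eq:pairing}.

\emph{The exponent $j=2k$.} Let $I_\ell=\int_BW^2\phi^{-\ell}dy$. From
$2/(p+1)=k/(k+1)$ we have $P_d=k^2(1-|d|^2)I_2$. The left side of
\eqref{eq:identity} has integral zero, so
\[
(2k+1)P_d=2\beta k^2I_1+k^2(N-2k)I_0.
\]
On the other hand, \eqref{eq:phi} and $\mu^2+a(a+1)-k^2=a(N-2k)$ give
\[
n_d^2+P_d=2k^2I_1+a(N-2k)I_0.
\]
Because $a\beta=k^2-\mu^2\leq k^2$ and $N>2k$, these two equations
yield $\beta(n_d^2+P_d)\leq(2k+1)P_d$. Thus
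$\beta n_d^2\leq(a+1)P_d$, which is \eqref{eq:ratio} by \eqref{eq:qm}.

\emph{The size of the profile.} The first inequality in \eqref{eq:size}
is \eqref{eq:pairing} for the pair $(W,0)$. For the second, write
$d=|d|e$ with $|e|=1$, and consider the cap
$\{y\in B:1+e\cdot y<\eta\}$. Its section $1+e\cdot y=z$ is a ball of
radius at least $\sqrt z$, so its volume is at least
$C^{-1}\eta^{a+1}$. On the cap $\phi\leq2\eta$, whence
$W^{p+1}\geq C^{-1}\eta^{-k-1}$. The product of these bounds has order
$\eta^\mu$.
\end{proof}

\section{A uniform bound on the amplitude}\label{sec:amplitude}

\begin{proposition}[Amplitude inequality]\label{prop:amplitude}
Let $|d|<1$, $\lambda>0$ and $\theta\geq0$. If
$(f,g)\in H^1(B)\times L^2(B)$ satisfies
\[
H[f,g]\geq0,\qquad
\|(f,g)-\lambda(W_d,0)\|_*\leq\theta\lambda n_d,
\]
then
\begin{equation}\label{eq:amplitude}
\lambda^{p-1}(1-q_\infty-2\theta)\leq(1+\theta)^2.
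\end{equation}
\end{proposition}

\begin{proof}
By convexity,
$|f|^{p+1}\geq(\lambda W_d)^{p+1}-(p+1)(\lambda W_d)^p|f-\lambda W_d|$.
Integrate, and apply \eqref{eq:pairing} to $(f-\lambda W_d,g)$. With
\eqref{eq:ratio} this gives
\[
\frac2{p+1}\int_B|f|^{p+1}dy
\geq\lambda^{p+1}(P_d-2\theta n_d^2)
\geq\lambda^{p+1}(1-q_\infty-2\theta)\,n_d^2.
\]
By \eqref{eq:H} and $H[f,g]\geq0$, the left side is at most
$\|(f,g)\|_*^2\leq(1+\theta)^2\lambda^2n_d^2$. Divide by
$\lambda^2n_d^2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Fix $s\geq s_0$, with corresponding time $t=T_0-\tau$, and abbreviate
$(w(s),w_s(s))$ to $(w,w_s)$. Since $-u$ is a solution with the same
domain, it suffices to treat $\sigma=1$.

\subsection{Exclusion of concentration}

In this subsection all constants depend only on $N,p,m,c,\delta_0$, and
$\eta$ is small in terms of these. Set
\[
q=\frac{q_m+c}2,\qquad R=1+c\eta,\qquad
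\xi=\frac{q\eta}{1-\delta_0},\qquad
\gamma=-\xi\frac d{|d|},\qquad b=1-\delta_0\xi.
\]
We may assume $R<\delta_0^{-1}$ and $1/2\leq b\leq1$. Let $\T$ be the
map \eqref{eq:T} for these $b$ and $\gamma$.

\begin{lemma}[Transport of the error]\label{lem:transport}
For $(f,g)\in H^1(B_R)\times L^2(B_R)$,
\[
\|\T(f,g)\|_*\leq C\|(f,g)\|_{\X_R}.
\]
\end{lemma}

\begin{proof}
Let $Y\in B$ and $y=\gamma+bY$. Then $|y-Y|\leq C\eta$ and
$|y|\leq\xi+b=1+q\eta<R$. Evaluating $f$ and $g$ at $y$, we have
\[
D:=R^2|\nabla f|^2-(y\cdot\nabla f)^2
\geq(R^2-|y|^2)|\nabla f|^2\geq(c-q)\eta|\nabla f|^2.
\]
Consequently the pair $(F,G)=\T(f,g)$ satisfies, at $Y$,
\begin{align*}
|\nabla F|^2-(Y\cdot\nabla F)^2
&\leq|\nabla f|^2-(Y\cdot\nabla f)^2
\leq D+C\eta|\nabla f|^2\leq CD,\\
F^2+G^2&\leq C(f^2+g^2+\eta^2|\nabla f|^2)\leq C(f^2+g^2+D).
\end{align*}
Integrate with $dY=b^{-N}dy$, and use \eqref{eq:norms} on the unit
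ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exclusion}]
Let $\lambda\geq m$ and $\epsilon=\E^R_{\lambda,d,1}(w,w_s)$. The
vertex \eqref{eq:vertex} satisfies
$t_0\leq t<\widehat T=T_0-\delta_0|\widehat x-x_0|$. Hence
$\widehat T\leq T(\widehat x)$ by \eqref{eq:nc}, and
Proposition~\ref{prop:HZ} gives $H[\T(w,w_s)]\geq0$.

Lemma~\ref{lem:vertex} applies with
$\nu=(|d|-\delta_0)\xi/b=q\eta+O(\eta^2)<\eta$. Since
$(1-\nu)^2-|d|^2=(\eta-\nu)(2-\eta-\nu)$, it gives
$\T(W_d,0)=\Lambda(W_{d'},Z)$ with
\[
\Lambda^{p-1}=\frac1{1-q}+O(\eta),\qquad
1-|d'|=(1-q)\eta+O(\eta^2),\qquad
Z^2\leq C\eta\,W_{d'}^{p+1}.
\]
By \eqref{eq:size} for $d'$, we obtain
$\eta^{\mu/2}\leq C\Lambda n_{d'}$ and
$\|(0,Z)\|_*=\|Z\|_{L^2(B)}\leq C\eta^{1/2}n_{d'}$.
Lemma~\ref{lem:transport}, applied to $(w,w_s)-\lambda(W_d,0)$, now
yields
\[
\|\T(w,w_s)-\lambda\Lambda(W_{d'},0)\|_*
\leq C\epsilon\lambda\eta^{\mu/2}+\lambda\Lambda\|(0,Z)\|_*
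\leq\theta\lambda\Lambda n_{d'},
\]
where $\theta=C(\epsilon+\eta^{1/2})$. Use
Proposition~\ref{prop:amplitude} with the profile $W_{d'}$ and the
amplitude $\lambda\Lambda\geq m\Lambda$. It gives
\begin{equation}\label{eq:contradiction}
m^{p-1}\Lambda^{p-1}(1-q_\infty-2\theta)\leq(1+\theta)^2.
\end{equation}
Apart from the fixed parameters, both sides depend only on $\epsilon$
and $\eta$. As $(\epsilon,\eta)\to(0,0)$, the right side tends to $1$.
The left side tends to $m^{p-1}(1-q_\infty)/(1-q)$, which exceeds $1$
because $q>q_m$. So there are $\varepsilon_*,\eta_*>0$, with
$1+c\eta_*<\delta_0^{-1}$, such that \eqref{eq:contradiction} is false
when $\epsilon<\varepsilon_*$ and $\eta<\eta_*$. Thus $\eta<\eta_*$
forces $\epsilon\geq\varepsilon_*$.
\end{proof}

\subsection{The upper blow-up bound}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Take $\varepsilon_*,\eta_*$ from Theorem~\ref{thm:exclusion}, and
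decrease $\eta_*$ so that $\eta_*\leq\eta_c$. Assume the hypothesis of
\eqref{eq:main} with some $\varepsilon\leq\varepsilon_*$. For
$\eta<\eta_*$ we would have $R(\eta)=1+c\eta$, so
Theorem~\ref{thm:exclusion} shows that $\eta\geq\eta_*$.

By \eqref{eq:norms} and \eqref{eq:size}, there is $C_0=C_0(N,p)$ with
\[
\|(w,w_s)-\lambda(W_d,0)\|_*\leq C_0\varepsilon\lambda n_d.
\]
Fix $\varepsilon=\min\{\varepsilon_*,(1-q_\infty)/(4C_0)\}$.
Propositions~\ref{prop:HZ} and~\ref{prop:amplitude}, at the vertex
$(x_0,T_0)$, give
\begin{equation}\label{eq:lambda}
\lambda^{p-1}\leq
\frac{(1+C_0\varepsilon)^2}{1-q_\infty-2C_0\varepsilon}
\leq\frac4{1-q_\infty}.
\end{equation}

On $B$ we have $1+d\cdot y\geq\eta_*$, so $\|W_d\|_{H^1(B)}\leq C$.
Also $R(\eta)^2-|y|^2\geq2c\eta_*$ on $B$, so the $\X_{R(\eta)}$ norm
controls the norm of $H^1(B)\times L^2(B)$. Therefore
\[
M(s)\leq\lambda\|W_d\|_{H^1(B)}
+C\|(w,w_s)-\lambda(W_d,0)\|_{\X_{R(\eta)}}\leq C\lambda.
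\]
Together with \eqref{eq:lambda}, this proves \eqref{eq:main}.

If $\E_m(s)<\varepsilon$, some triple $(\lambda,d,\sigma)$ satisfies
the hypothesis of \eqref{eq:main}, and so $M(s)\leq C$. When
$\limsup_{s\to\infty}\E_m(s)<\varepsilon$, this holds for all large
$s$. By \eqref{eq:similarity}, the left side of \eqref{eq:physical}
equals
\[
\|w\|_{L^2(B)}+\|\nabla w\|_{L^2(B)}
+\|w_s+kw+y\cdot\nabla w\|_{L^2(B)},
\]
which is at most $(k+4)M(s)$. Enlarging $C$ completes the proof.
\end{proof}

\begin{remark}
The first inequality in \eqref{eq:lambda} uses neither the collar nor
\eqref{eq:nc}. At any blow-up point, characteristic or not, the
amplitudes of approximating profiles therefore satisfy
$\limsup\lambda^{p-1}\leq(1-q_\infty)^{-1}$ as the error
$\E^1_{\lambda,d,\sigma}(w,w_s)$ tends to zero, uniformly in $d$.
\end{remark}

\begin{thebibliography}{99}
\small
\raggedright
\setlength{\itemsep}{0pt}

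\bibitem{Alinhac95}
S. Alinhac,
\emph{Blowup for Nonlinear Hyperbolic Equations},
Birkh\"auser, Boston, 1995.

\bibitem{AM01}
C. Antonini and F. Merle,
\emph{Optimal bounds on positive blow-up solutions for a semilinear
wave equation},
Int. Math. Res. Not. (2001), no.~21, 1141--1167.

\bibitem{HZ13}
M. A. Hamza and H. Zaag,
\emph{Blow-up results for semilinear wave equations in the
super-conformal case},
Discrete Contin. Dyn. Syst. Ser. B \textbf{18} (2013), no.~9,
2315--2329. arXiv:1301.0473.

\bibitem{HZ25}
M. A. Hamza and H. Zaag,
\emph{A better bound on blow-up rate for the superconformal semilinear
wave equation},
J. Funct. Anal. \textbf{288} (2025), no.~11, 110862.

\bibitem{K26}
F. Kaabi,
\emph{Blow-up bounds under profile approximation for superconformal
wave equations},
preprint, 2026. arXiv:2610.26513.

\bibitem{KSV14}
R. Killip, B. Stovall and M. Vi\c{s}an,
\emph{Blowup behaviour for the nonlinear Klein--Gordon equation},
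Math. Ann. \textbf{358} (2014), 289--350.

\bibitem{Levine74}
H. A. Levine,
\emph{Instability and nonexistence of global solutions to nonlinear
wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$},
Trans. Amer. Math. Soc. \textbf{192} (1974), 1--21.

\bibitem{MZ03}
F. Merle and H. Zaag,
\emph{Determination of the blow-up rate for the semilinear wave
equation},
Amer. J. Math. \textbf{125} (2003), no.~5, 1147--1164.

\bibitem{MZ05c}
F. Merle and H. Zaag,
\emph{Determination of the blow-up rate for a critical semilinear wave
equation},
Math. Ann. \textbf{331} (2005), no.~2, 395--416.

\bibitem{MZ05g}
F. Merle and H. Zaag,
\emph{On growth rate near the blowup surface for semilinear wave
equations},
Int. Math. Res. Not. (2005), no.~19, 1127--1155.

\bibitem{MZ07}
F. Merle and H. Zaag,
\emph{Existence and universality of the blow-up profile for the
semilinear wave equation in one space dimension},
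J. Funct. Anal. \textbf{253} (2007), no.~1, 43--121.

\bibitem{MZ12b}
F. Merle and H. Zaag,
\emph{Isolatedness of characteristic points at blow-up for a
1-dimensional semilinear wave equation},
Duke Math. J. \textbf{161} (2012), no.~15, 2837--2908.

\bibitem{MZ16}
F. Merle and H. Zaag,
\emph{Dynamics near explicit stationary solutions in similarity
variables for solutions of a semilinear wave equation in higher
dimensions},
Trans. Amer. Math. Soc. \textbf{368} (2016), no.~1, 27--87.

\bibitem{Z26}
H. Zaag,
\emph{Soliton resolution at blow-up for the subconformal nonlinear wave
equation},
in \emph{Proceedings of the International Congress of Mathematicians
2026}, vol.~5, SIAM, 2026, 368--387. arXiv:2609.17245.

\end{thebibliography}
\end{document}
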